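\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{\,d\,}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the Fourier central limit theorem]
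{A Short Proof of the Fourier Central Limit Theorem for Random Measures
with Completely Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bj\"orklund's almost-everywhere Fourier central limit
theorem for stationary random measures on $\bR^d$ with completely positive
entropy. At all frequencies inside a given unit cube, the empirical Fourier
transforms are, up to a negligible error, narrow-band filters applied to one
scalar random variable. We approximate this variable by finite sums of bounded
martingale differences, and we derive the density of such sums from the chain
rule for entropy. The proof needs no perfect $\sigma$-algebras, no
Hilbert-valued limit theorem and no correction for aliasing. It also covers
ball windows.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\eta$ be a stationary random measure on $\bR^d$, that is, a
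translation-invariant probability law on the space of positive Radon measures
$\omega$. We assume throughout that $\eta$ has \emph{local second moments},
meaning that $\E\,\omega(A)^2<\infty$ for bounded Borel sets $A$. The mean of
$\omega$ is then a multiple $\rho_\eta\lambda_d$ of Lebesgue measure, and we
study the centered statistics
\[
    M(f):=\omega(f)-\rho_\eta\int f\,d\lambda_d .
\]
Their variances are encoded by the \emph{Bartlett spectrum} $\sigma_\eta$, the
positive measure on $\bR^d$ for which
\begin{equation}
\label{eq:bartlett}
    \E|M(f)|^2=\int|\hat f|^2\,d\sigma_\eta,
    \qquad f\in\mathcal S(\bR^d).
\end{equation}
With $\chi_\xi(x):=e^{2\pi i\langle x,\xi\rangle}$, the \emph{empirical Fourier
transform} with window $h$, frequency $\xi$ and scale $R\geq1$ is
\[
    Z_R(\xi;h):=R^{-d/2}M\bigl(h(\cdot/R)\chi_\xi\bigr).
\]
The question is whether these variables become Gaussian as $R\to\infty$.

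At a prescribed frequency, Brillinger \cite{Bri82} obtained Gaussian limits from
conditions on cumulant spectra. Qualitative hypotheses are enough if a null set
of frequencies may be discarded. In discrete time this was shown by Peligrad
and Wu \cite{PW10} for regular stationary sequences, by Cohen and Conze
\cite{CC13a,CC13b} for $K$-systems and for certain multiparameter actions, and
by Peligrad and Zhang \cite{PZ19} for fields with a commuting filtration.
Bj\"orklund \cite{Bjo26} proved such a theorem for random measures whose
translation action has \emph{completely positive entropy} (CPE).

The proof in \cite{Bjo26}, which is the only earlier one known to us, has three
stages. The first invokes the perfect $\sigma$-algebras of Rohlin and Sinai
\cite{RS61} and Kami\'nski \cite{Kam81} and decomposes $L^2$ into lexicographic
martingale differences. The second proves a central limit theorem for
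Hilbert-valued lattice fields, using a frequency-dependent martingale
approximation, oscillatory ergodic averages and a tightness argument. The third
encodes $\omega$ cell by cell in a negative Sobolev space, undoes the resulting
aliasing of frequencies, and Taylor-expands the window in each cell. Our purpose
is to prove the same theorem without these devices.

\subsection{Main result}

The following is the main theorem of \cite{Bjo26}, with its hypotheses and
conclusion unchanged.

\begin{maintheorem}[Bj\"orklund]
\label{thm:main}
Suppose that the stationary random measure $\eta$ has local second moments and
an essentially free CPE translation action. Then
$\sigma_\eta=s_\eta\lambda_d$ for a locally integrable function $s_\eta$, and
there is a $\lambda_d$-conull set $E_\eta\subset\bR^d$ with the following
property. Whenever $\xi\in E_\eta$, $m\geq1$ and
$h_1,\ldots,h_m\in C_c^\infty(\bR^d;\bC)$, the vector
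$(Z_R(\xi;h_a))_{a=1}^m$ converges in distribution, as $R\to\infty$, to the
centered complex Gaussian vector $(Z_a)_{a=1}^m$ with
\begin{equation}
\label{eq:limit-covariance}
    \E[Z_a\overline{Z_b}]=s_\eta(\xi)\int h_a\overline{h_b}\,d\lambda_d,
    \qquad \E[Z_aZ_b]=0.
\end{equation}
\end{maintheorem}

As in \cite{Bjo26}, we quote a theorem of Dooley and Golodets \cite{DG12} to
convert the hypothesis into CPE of the $\bZ^d$-subaction. Everything else that
we quote is textbook material, recalled in Section~\ref{sec:preliminaries}. The
zero-entropy counterexample in \cite{Bjo26} is a separate result, which we do
not revisit.

\subsection{From entropy to Gaussian limits}

Two observations shorten the argument. The first is that one can cut the
frequency space into unit cubes, instead of cutting the physical space. The
spectral component of $M$ in a cube $Q$ is a single scalar random variable
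$Y_Q$. For every $\xi$ inside $Q$ and every window, $Z_R(\xi;h)$ is
asymptotically a weighted sum of lattice translates of $Y_Q$. No aliasing
occurs, since $Q$ is a fundamental domain for $\bZ^d$.

The second is that $Y_Q$ only has to be approximated in $L^2$, and the
filtration may change from one approximant to the next. Thus no single
filtration has to account for all of $L^2$. Section~\ref{sec:entropy}
constructs a dense class of finite sums of \emph{bounded} martingale differences
by a descent on the dimension. For this class the central limit theorem is a
direct computation, given in Section~\ref{sec:lattice}.
Section~\ref{sec:continuum} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:balls} is a supplement that recovers the ball-window limits of
\cite{Bjo26}.

Several ideas are borrowed. The use of lexicographic martingale differences for
the lattice subaction comes from \cite{Bjo26}. Passing from a dense class to
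almost every frequency by Lebesgue differentiation is the method of Cohen and
Conze; see \cite{CC13a} and \cite[Theorem~2.19]{CC13b}.
Section~\ref{sec:entropy} is modeled on the invariant-partition theory of
\cite{RS61,Con72,Kam81}. Its conclusion also follows from the existence of
perfect $\sigma$-algebras, and our point is that it has a much shorter direct
proof. Restricting to a band before sampling is the principle of the sampling
theorem \cite{Llo59}, and Gaussian limits for narrow-band filters go back to
Rosenblatt \cite{Ros61}. The product identity in Section~\ref{sec:lattice} is
the device of Salem and Zygmund \cite{SZ47} and McLeish \cite{McL74}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Fourier conventions}

We put $\hat f(u):=\int f\,\overline{\chi_u}\,d\lambda_d$. A \emph{cube} always
means a set $Q=q+[0,1)^d$ with $q\in\bZ^d$. A measure on $\bR^d$ is
\emph{translation bounded} if its values on cubes are bounded. The letter $C$
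denotes constants independent of $R$.

Every $h\in C_c^\infty(\bR^d;\bC)$ satisfies
\begin{equation}
\label{eq:decay}
    |\hat h(u)|^2\leq C(1+\|u\|)^{-d-1}.
\end{equation}
Given $h$ and $\xi$, the Fourier transform of $R^{-d/2}h(\cdot/R)\chi_\xi$ is
\[
    \phi_R(u):=R^{d/2}\,\hat h\bigl(R(u-\xi)\bigr).
\]

\begin{lemma}[Narrow-band multipliers]
\label{lem:multipliers}
Let $h\in L^1\cap L^2$ satisfy \eqref{eq:decay}, and let $\xi$ be an interior
point of a cube $Q$. Then, as $R\to\infty$,
\begin{enumerate}
\item[(a)] $\|\phi_R\|_{L^2(Q)}\leq\|h\|_2$ and $\|\phi_R\|_{L^1(Q)}\to0$;
\item[(b)] $\int_{\bR^d\setminus Q}|\phi_R|^2\,d\sigma\to0$ for every
translation-bounded measure $\sigma$;
\item[(c)] $\int_Q|\phi_R|^2s\,d\lambda_d\to s(\xi)\|h\|_2^2$ for every
$s\in L^1(Q)$ having $\xi$ as a Lebesgue point.
\end{enumerate}
\end{lemma}

\begin{proof}
The $L^2$ bound is Plancherel's theorem. By \eqref{eq:decay},
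\[
    |\phi_R(u)|\leq CR^{-1/4}\|u-\xi\|^{-d/2-1/4},
    \qquad
    |\phi_R(u)|^2\leq CR^{-1}\|u-\xi\|^{-d-1}.
\]
The first majorant is Lebesgue integrable on $Q$ and the second is
$\sigma$-integrable off $Q$. This gives (a) and (b). Part (c) is the standard
differentiation theorem \cite[Chapter~I, Theorem~1.25]{SW71}: if a kernel $J$
has an integrable radially decreasing majorant, then
$\int R^dJ(R(u-\xi))s(u)\,du\to s(\xi)\int J$ at each Lebesgue point $\xi$ of
$s\in L^1(\bR^d)$. Take $J=|\hat h|^2$ and extend $s$ by zero.
\end{proof}

\subsection{Lattice actions and spectral measures}

Let $T=(T^k)_{k\in\bZ^d}$ be a measure-preserving action on a standard
probability space $(X,\mathcal F,\mu)$. Put $U^kF:=F\circ T^{-k}$, and let
$L^2_0$ be the space of centered complex $L^2$ functions. Identify the torus
$\bR^d/\bZ^d$ with any one cube $Q$. The spectral measure $\varsigma_F$ of
$F\in L^2_0$ is then the unique finite measure on $Q$ with
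$\langle U^kF,F\rangle=\int_Q\chi_k\,d\varsigma_F$ for all $k\in\bZ^d$. The
spectral theorem assigns to each bounded Borel function $\psi$ on $Q$ a bounded
operator $\psi(U)$, depending linearly on $\psi$, such that
\begin{equation}
\label{eq:calculus}
    \chi_k(U)=U^k,
    \qquad
    \|\psi(U)F\|_2^2=\int_Q|\psi|^2\,d\varsigma_F .
\end{equation}

\subsection{The Bartlett isometry}

The measure $\sigma_\eta$ in \eqref{eq:bartlett} exists and is translation
bounded \cite[Proposition~8.2.I]{DVJ03}. Schwartz functions are dense in
$L^2(\sigma_\eta)$, so $\hat f\mapsto M(f)$ extends to a linear isometry
\[
    W:L^2(\sigma_\eta)\longrightarrow L^2_0(\eta).
\]
Let $\bZ^d$ act by $(T^k\omega)(f):=\omega(f(\cdot-k))$. Then
$U^kM(f)=M(f(\cdot+k))$, and $f(\cdot+k)$ has Fourier transform $\chi_k\hat f$.
Hence, for $g\in L^2(\sigma_\eta)$ and $h\in C_c^\infty(\bR^d;\bC)$,
\begin{equation}
\label{eq:W}
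    U^kW(g)=W(\chi_kg),
    \qquad
    Z_R(\xi;h)=W(\phi_R).
\end{equation}

\subsection{Completely positive entropy}
\label{subsec:cpe}

Partitions are finite and measurable, and are identified with the
$\sigma$-algebras they generate. We work modulo null sets and write
$\alpha^S:=\bigvee_{k\in S}T^k\alpha$ for $S\subset\bZ^d$. We use the basic
properties of conditional Shannon entropy $H(\alpha\mid\cB)$: the chain rule,
monotonicity, and continuity along increasing sequences of $\sigma$-algebras.
The action $T$ has CPE if
$\lim_n|\Lambda_n|^{-1}H(\alpha^{\Lambda_n})>0$ for every nontrivial partition
$\alpha$, where $\Lambda_n=\bZ^d\cap[-n,n]^d$.

For $\bR^d$-actions we follow \cite{Bjo26} and \cite[Definition~3.1]{DG12}: CPE
means that every nontrivial partition has positive spatial entropy. Such an
action is ergodic, because a partition into invariant sets has spatial entropy
zero. Dooley and Golodets \cite[Theorem~1.3]{DG12} proved that \emph{a free
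ergodic probability-preserving $\bR^d$-action has CPE if and only if its
restriction to $\bZ^d$ has CPE}. An essentially free action is free on an
invariant conull set. So, in the setting of Theorem~\ref{thm:main}, the lattice
action $T$ has CPE. We make no other use of the dynamical hypotheses.

\section{Completely positive entropy and martingale differences}
\label{sec:entropy}

In this section and the next, $T$ is any CPE action of $\bZ^d$. We show that
finite sums of translates of bounded martingale differences are dense in
$L^2_0$.

Order $\bZ^d$ lexicographically, by declaring $l<k$ if the last nonzero
coordinate of $l-k$ is negative. For $0\leq j\leq d$, put
\[
    G_j:=\bZ^j\times\{0\}^{d-j},
    \qquad
    G_j^-:=\{k\in G_j:k<0\}.
\]
For $j\geq1$ we have $G_j^-=G_{j-1}^-\cup\{k\in G_j:k_j\leq-1\}$.

\subsection{Relative Pinsker algebras}

The two lemmas in this subsection are classical, and we include their proofs
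for completeness. The first is a form of Pinsker's formula; compare
\cite{Con72} and \cite[Theorem~3.1]{HXY15}. For a partition $\alpha$ and a
$G_j$-invariant $\sigma$-algebra $\cB$, set
\[
    \ent_j(\alpha\mid\cB):=H\bigl(\alpha\mid\alpha^{G_j^-}\vee\cB\bigr).
\]

\begin{lemma}[Symmetry of information]
\label{lem:symmetry}
For all partitions $\alpha$ and $\beta$,
\begin{equation}
\label{eq:symmetry}
    \ent_j(\alpha\mid\cB)-\ent_j(\alpha\mid\cB\vee\beta^{G_j})
    =\ent_j(\beta\mid\cB)-\ent_j(\beta\mid\cB\vee\alpha^{G_j}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=G_j\cap[-n,n]^d$. The chain rule, applied in lexicographic order,
gives
\[
    H(\alpha^\Lambda\mid\cB\vee\beta^\Lambda)
    =\sum_{k\in\Lambda}
     H\bigl(\alpha\mid\alpha^{(\Lambda-k)\cap G_j^-}
            \vee\cB\vee\beta^{\Lambda-k}\bigr).
\]
Each term lies in $[0,H(\alpha)]$. Given $\eps>0$, continuity provides an $L$
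such that the term is within $\eps$ of $\ent_j(\alpha\mid\cB\vee\beta^{G_j})$
whenever $\Lambda-k\supset G_j\cap[-L,L]^d$. The proportion of such $k$ tends
to one as $n\to\infty$. Therefore
\begin{equation}
\label{eq:rate}
    |\Lambda|^{-1}H(\alpha^\Lambda\mid\cB\vee\beta^\Lambda)
    \longrightarrow\ent_j(\alpha\mid\cB\vee\beta^{G_j}).
\end{equation}
This includes the case of trivial $\beta$. Now divide the identity
\[
    H(\alpha^\Lambda\mid\cB)-H(\alpha^\Lambda\mid\cB\vee\beta^\Lambda)
    =H(\beta^\Lambda\mid\cB)-H(\beta^\Lambda\mid\cB\vee\alpha^\Lambda)
\]
by $|\Lambda|$ and let $n\to\infty$.
\end{proof}

The \emph{relative Pinsker algebra} $\Pi_j\cB$ is the $\sigma$-algebra generated
by all partitions $\beta$ with $\ent_j(\beta\mid\cB)=0$. It contains $\cB$. The
operation $\Pi_j$ preserves inclusions and commutes with every $T^k$,
$k\in\bZ^d$, so $\Pi_j\cB$ is $G_j$-invariant. By \eqref{eq:rate}, CPE says
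that $\Pi_d\mathcal N=\mathcal N$ for the trivial $\sigma$-algebra
$\mathcal N$.

\begin{lemma}
\label{lem:pinsker}
For every partition $\alpha$ we have
$\ent_j(\alpha\mid\Pi_j\cB)=\ent_j(\alpha\mid\cB)$. In particular,
$\Pi_j\Pi_j\cB=\Pi_j\cB$.
\end{lemma}

\begin{proof}
The partitions $\beta$ with $\ent_j(\beta\mid\cB)=0$ are closed under joins, by
subadditivity. Since the measure algebra is separable, an increasing sequence
$(\beta_n)$ of them generates $\Pi_j\cB$. For $\beta=\beta_n$ the right side of
\eqref{eq:symmetry} vanishes, so
$\ent_j(\alpha\mid\cB\vee\beta_n^{G_j})=\ent_j(\alpha\mid\cB)$. Finally,
$\cB\vee\beta_n^{G_j}$ increases to $\Pi_j\cB$.
\end{proof}

\subsection{Half-space tails}

Let $j\geq1$, let $\cB$ be $G_j$-invariant, and let $\alpha$ be a partition. For
$n\in\bZ$ define
\begin{equation}
\label{eq:half-spaces}
    \cA_n:=\cB\vee\alpha^{\{k\in G_j\,:\,k_j\leq n\}},
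    \qquad
    \cP_n:=\Pi_{j-1}\cA_n .
\end{equation}
Both sequences increase with $n$. For $k\in G_j$ we have
$T^k\cA_n=\cA_{n+k_j}$ and $T^k\cP_n=\cP_{n+k_j}$.

\begin{lemma}[Tail lemma]
\label{lem:tail}
If $\Pi_j\cB=\cB$, then $\bigcap_n\cP_n=\cB$.
\end{lemma}

\begin{proof}
The intersection contains $\cB$ and is $G_j$-invariant. Let $\beta$ be a
partition contained in it, so that $\beta^{G_j}\subset\cP_{-1}$. Monotonicity
and Lemma~\ref{lem:pinsker} give
\[
    \ent_j(\alpha\mid\cB\vee\beta^{G_j})
    \geq\ent_{j-1}(\alpha\mid\cP_{-1})
    =\ent_{j-1}(\alpha\mid\cA_{-1})
    =\ent_j(\alpha\mid\cB).
\]
Hence both sides of \eqref{eq:symmetry} vanish. Using monotonicity and
Lemma~\ref{lem:pinsker} again,
\[
    \ent_j(\beta\mid\cB)
    =\ent_j(\beta\mid\cB\vee\alpha^{G_j})
    \leq\ent_{j-1}(\beta\mid\cA_{-1})
    =\ent_{j-1}(\beta\mid\cP_{-1})=0.
\]
Thus $\beta\subset\Pi_j\cB=\cB$.
\end{proof}

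\subsection{A dense class of martingale sums}

Call a pair $\cB\subset\cC$ of $G_j$-invariant $\sigma$-algebras a \emph{layer of
rank $j$} if
\[
    \Pi_j\cB=\cB
    \qquad\text{and}\qquad
    T^k\cC\subset\cB\quad\text{for all $k<0$ with $k\notin G_j$}.
\]
Put $K(\cB,\cC):=\{D\in L^\infty(\cC):\E[D\mid\cB]=0\}$. This is a linear space
closed under complex conjugation. Let $\sD_j$ be the set of all finite sums
\begin{equation}
\label{eq:sums}
    F=\sum_{r\in S}U^rD_r,
    \qquad S\subset\bZ^d,\quad D_r\in K(\cB,\cC),
\end{equation}
where $(\cB,\cC)$ is a layer of rank $j$. The layer is common to all terms of
the sum, but it may depend on $F$.

Layers of rank $0$ give martingale differences. Indeed, let $K=K(\cB,\cC)$ for
such a layer. Elements of $U^kK$ have conditional mean zero given $T^k\cB$. For
$l<k$, elements of $U^lK$ are measurable with respect to
$T^l\cC\subset T^k\cB$. Conditioning on $T^k\cB$ for the largest index $k$
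yields
\begin{equation}
\label{eq:products}
    \E[X_1\cdots X_n]=0
    \quad\text{if $n\geq1$, $X_i\in U^{k_i}K$, and $k_1,\ldots,k_n$ are
    distinct.}
\end{equation}

\begin{proposition}[Density]
\label{prop:density}
The set $\sD_0$ is dense in $L^2_0$.
\end{proposition}

\begin{proof}
By CPE, $(\mathcal N,\mathcal F)$ is a layer of rank $d$. So $\sD_d$ contains
every bounded centered function and is dense. It remains to show that $\sD_j$
lies in the closure of $\sD_{j-1}$ for $1\leq j\leq d$.

Let $F\in\sD_j$ be as in \eqref{eq:sums}. Each $D_r$ is an $L^2$ limit of
functions $g-\E[g\mid\cB]$ with $g$ simple and $\cC$-measurable. We may
therefore assume that all the $D_r$ are $(\cB\vee\alpha)$-measurable for one
partition $\alpha\subset\cC$. Define $\cA_n$ and $\cP_n$ by
\eqref{eq:half-spaces}.

We claim that $(\cP_{-1},\cP_0)$ is a layer of rank $j-1$. The first condition
is Lemma~\ref{lem:pinsker}. For the second, let $k<0$ with $k\notin G_{j-1}$. If
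$k\in G_j$, then $T^k\cA_0=\cA_{k_j}\subset\cA_{-1}$. If $k\notin G_j$, then
$T^k\cA_0\subset T^k\cC\subset\cB\subset\cA_{-1}$. In both cases, applying
$\Pi_{j-1}$ gives $T^k\cP_0\subset\cP_{-1}$.

Each $D_r$ is $\cP_0$-measurable. By Lemma~\ref{lem:tail} and reverse martingale
convergence, $\E[D_r\mid\cP_n]\to\E[D_r\mid\cB]=0$ in $L^2$ as $n\to-\infty$.
Hence
\[
    D_r=\sum_{n\leq0}\bigl(\E[D_r\mid\cP_n]-\E[D_r\mid\cP_{n-1}]\bigr)
    \qquad\text{in }L^2 .
\]
The $n$th term belongs to $U^{ne_j}K(\cP_{-1},\cP_0)$, where $e_j$ is the $j$th
basis vector. Truncating these finitely many series approximates $F$ by
elements of $\sD_{j-1}$.
\end{proof}

\begin{corollary}[Absolute continuity]
\label{cor:ac}
For every $F\in L^2_0$, the measure $\varsigma_F$ has a density
$s_F\in L^1(Q)$. This density is bounded if $F\in\sD_0$.
\end{corollary}

\begin{proof}
If $F\in\sD_0$, then \eqref{eq:products} gives $\langle U^kF,F\rangle=0$ for
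$k\notin S-S$. So $\varsigma_F$ has a trigonometric polynomial as its density.
For a Borel null set $N\subset Q$, the bounded operator $\ind_N(U)$ therefore
vanishes on $\sD_0$, and hence on $L^2_0$. By \eqref{eq:calculus},
$\varsigma_F(N)=0$ for all $F\in L^2_0$.
\end{proof}

\section{A central limit theorem for filtered martingale sums}
\label{sec:lattice}

For a complex random variable $Z\in L^2$, put
\[
    \Delta(Z):=\Bigl|\,\E e^{i\re Z}
        -\exp\bigl(-\tfrac12\|\re Z\|_2^2\bigr)\Bigr| .
\]
This quantity lets us prove asymptotic normality first and identify the variance
afterwards. The functions $e^{it}$ and $e^{-t^2/2}$ are $1$-Lipschitz on $\bR$,
so
\begin{equation}
\label{eq:lipschitz}
    |\Delta(Z)-\Delta(Z')|\leq2\|Z-Z'\|_2 .
\end{equation}

\begin{proposition}[Filtered martingale sums]
\label{prop:clt}
Let $F\in\sD_0$, and let $\psi_R$ be bounded Borel functions on $Q$ such that
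$\sup_R\|\psi_R\|_{L^2(Q)}<\infty$ and $\|\psi_R\|_{L^1(Q)}\to0$. Then
$\Delta(\psi_R(U)F)\to0$.
\end{proposition}

\begin{proof}
Since $s_F$ is bounded, \eqref{eq:calculus} and \eqref{eq:lipschitz} allow us
to change $\psi_R$ by at most $1/R$ in $L^2(Q)$. So we may assume that
$\psi_R=\sum_ka_k\chi_k$ is a trigonometric polynomial. Its coefficients depend
on $R$ and satisfy $\sum_k|a_k|^2\leq C$ and
$\max_k|a_k|\leq\|\psi_R\|_{L^1(Q)}\to0$. With $F$ as in \eqref{eq:sums} and
$K=K(\cB,\cC)$,
\[
    \Sigma:=\re\psi_R(U)F=\sum_kX_k,
    \qquad
    X_k:=\re\sum_{r\in S}a_{k-r}U^kD_r\in U^kK .
\]
Put $b_k:=\sum_{r\in S}|a_{k-r}|^2$ and $V:=\sum_kX_k^2$. The $D_r$ are bounded,
so
\begin{equation}
\label{eq:small}
    X_k^2\leq Cb_k,
    \qquad \sum_kb_k\leq C,
    \qquad \max_kb_k\to0 .
\end{equation}

We first show that $\|V-\E V\|_2\to0$. Expand $X_k^2$ in the real and imaginary
parts of the $U^kD_r$. This writes $V-\E V$ as a sum of $4|S|^2$ terms of the
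form $\sum_kw_kU^kg$, where $g\in L^2_0$ does not depend on $R$ and
$|w_k|\leq b_k$. By \eqref{eq:small}, the polynomials $w:=\sum_kw_k\chi_k$ are
uniformly bounded, and $\|w\|_{L^2(Q)}^2\leq\sum_kb_k^2\to0$. So $w\to0$ in
measure, and Corollary~\ref{cor:ac} and dominated convergence give
\[
    \Bigl\|\sum_kw_kU^kg\Bigr\|_2^2
    =\int_Q|w|^2s_g\,d\lambda_d\longrightarrow0 .
\]

For real $x$ we have $e^{ix}=(1+ix)\exp(-x^2/2+\kappa(x))$, where $\kappa(0)=0$
and $\kappa'(x)=ix^2/(1+ix)$. Thus $|\kappa(x)|\leq|x|^3$. Multiplying over $k$,
\[
    e^{i\Sigma}=P\exp\Bigl(-\frac V2+\sum_k\kappa(X_k)\Bigr),
    \qquad
    P:=\prod_k(1+iX_k).
\]
By \eqref{eq:small}, $|P|\leq e^{V/2}\leq C$ and $\sum_k\kappa(X_k)\to0$ in
$L^\infty$. Together with $\|V-\E V\|_2\to0$, this gives
\[
    \E e^{i\Sigma}=e^{-\E V/2}\,\E P+o(1).
\]
Finally, \eqref{eq:products} shows that $\E P=1$ and $\E V=\E\Sigma^2$.
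\end{proof}

\section{From lattice filters to stationary random measures}
\label{sec:continuum}

Let $\eta$ be as in Theorem~\ref{thm:main}. By Subsection~\ref{subsec:cpe}, the
last two sections apply to its lattice action.

\subsection{One random variable for each cube}

For a cube $Q$, define $Y_Q:=W(\ind_Q)\in L^2_0(\eta)$, and identify the torus
with this same cube.

\begin{lemma}
\label{lem:band}
The spectral measure of $Y_Q$ is $\sigma_\eta|_Q$. Moreover,
$\psi(U)Y_Q=W(\psi\ind_Q)$ for every bounded Borel function $\psi$ on $Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:W}, $U^kY_Q=W(\chi_k\ind_Q)$. Hence
$\langle U^kY_Q,Y_Q\rangle=\int_Q\chi_k\,d\sigma_\eta$, which is the first
claim, and the second claim holds for trigonometric polynomials. These are dense
in $L^2(\sigma_\eta|_Q)$, and both sides of the identity are linear and
isometric in $\psi$ for that norm.
\end{proof}

Corollary~\ref{cor:ac} now shows that $\sigma_\eta$ is absolutely continuous on
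every cube. Thus $\sigma_\eta=s_\eta\lambda_d$, which is the first assertion of
Theorem~\ref{thm:main}.

\subsection{The good frequencies and the limit}

For each cube $Q$, use Proposition~\ref{prop:density} to choose $F_n\in\sD_0$
with $\sum_n\|Y_Q-F_n\|_2^2<\infty$. Let $s_n\in L^1(Q)$ be the spectral density
of $Y_Q-F_n$. Then $\sum_n\int_Qs_n\,d\lambda_d<\infty$, so $s_n\to0$ almost
everywhere on $Q$.

Let $E_Q$ be the set of interior points $\xi$ of $Q$ such that $s_n(\xi)\to0$
and $\xi$ is a Lebesgue point of $s_\eta$ and of every $s_n$. The set
$E_\eta:=\bigcup_QE_Q$ is conull, and no window enters its definition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\xi\in E_Q$ and $h\in C_c^\infty(\bR^d;\bC)$, and write
$Z_R:=Z_R(\xi;h)=W(\phi_R)$. By Lemmas~\ref{lem:band}
and~\ref{lem:multipliers}(b),
\begin{equation}
\label{eq:filter}
    \|Z_R-\phi_R(U)Y_Q\|_2^2
    =\int_{\bR^d\setminus Q}|\phi_R|^2\,d\sigma_\eta\longrightarrow0 .
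\end{equation}
For each $n$, Lemma~\ref{lem:multipliers}(c) gives
\[
    \|\phi_R(U)(Y_Q-F_n)\|_2^2
    =\int_Q|\phi_R|^2s_n\,d\lambda_d\longrightarrow s_n(\xi)\|h\|_2^2 .
\]
Also $\Delta(\phi_R(U)F_n)\to0$, by Lemma~\ref{lem:multipliers}(a) and
Proposition~\ref{prop:clt}. Hence \eqref{eq:lipschitz} yields
$\limsup_R\Delta(Z_R)\leq2\|h\|_2\,s_n(\xi)^{1/2}$. Letting $n\to\infty$, we
obtain
\begin{equation}
\label{eq:gaussian}
    \Delta(Z_R)\longrightarrow0 .
\end{equation}

Next we compute the variance. By Lemma~\ref{lem:multipliers}(b) and (c),
\[
    \E|Z_R|^2=\int|\phi_R|^2\,d\sigma_\eta
    \longrightarrow s_\eta(\xi)\|h\|_2^2 .
\]
Since $\omega$ is real, $\overline{Z_R}=Z_R(-\xi;\overline h)$. No coordinate of
$\xi$ is an integer, so $-\xi$ is an interior point of a cube $Q'\neq Q$. By
Lemma~\ref{lem:multipliers}(b), $Z_R$ and $\overline{Z_R}$ are at distance
$o(1)$ from the orthogonal subspaces $W(\ind_QL^2(\sigma_\eta))$ and
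$W(\ind_{Q'}L^2(\sigma_\eta))$, respectively. Their norms stay bounded, so
$\E Z_R^2=\langle Z_R,\overline{Z_R}\rangle\to0$. Consequently,
\[
    \|\re Z_R\|_2^2=\tfrac12\E|Z_R|^2+\tfrac12\re\E Z_R^2
    \longrightarrow\tfrac12s_\eta(\xi)\|h\|_2^2 .
\]
With \eqref{eq:gaussian}, this proves that
\begin{equation}
\label{eq:characteristic}
    \E\exp\bigl(i\re Z_R(\xi;h)\bigr)
    \longrightarrow\exp\bigl(-\tfrac14s_\eta(\xi)\|h\|_2^2\bigr).
\end{equation}

Apply \eqref{eq:characteristic} to $h=\sum_ac_ah_a$ with $c\in\bC^m$. As
$Z_R(\xi;h)$ is linear in $h$, the left side is
$\E\exp(i\re\sum_ac_aZ_R(\xi;h_a))$. The right side is
$\E\exp(i\re\sum_ac_aZ_a)$ for the Gaussian vector with moments
\eqref{eq:limit-covariance}. Every real linear functional on $\bC^m$ has the
form $z\mapsto\re\sum_ac_az_a$, so L\'evy's continuity theorem completes the
proof.
\end{proof}

\section{Ball windows and scattering statistics}
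\label{sec:balls}

The proof above also gives the sharp-window limits of \cite[Section~6]{Bjo26} at
each frequency in $E_\eta$. Let $B_R$ be the centered ball of radius $R$, and
let $\mathcal{CN}(0,v)$ be the rotation-invariant complex Gaussian law with
second absolute moment $v$.

\begin{corollary}
\label{cor:balls}
Theorem~\ref{thm:main} holds, with the same set $E_\eta$, for all bounded
compactly supported Borel windows satisfying \eqref{eq:decay}. If moreover
$\eta$ is a point process with $\rho_\eta>0$, then for $\xi\in E_\eta$,
\[
    \frac{\omega(\ind_{B_R}\chi_\xi)}{\sqrt{\omega(B_R)}}
    \dto\mathcal{CN}\Bigl(0,\frac{s_\eta(\xi)}{\rho_\eta}\Bigr),
    \qquad
    \frac{|\omega(\ind_{B_R}\chi_\xi)|^2}{\omega(B_R)}
    \dto\frac{s_\eta(\xi)}{\rho_\eta}\operatorname{Exp}(1),
\]
with the convention $0/0=0$.
\end{corollary}

\begin{proof}
These windows form a linear space closed under conjugation. Smoothness was used
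only to obtain \eqref{eq:decay} and the identity $M(f)=W(\hat f)$ for
$f=R^{-d/2}h(\cdot/R)\chi_\xi$. To extend that identity to the present windows,
at any frequency, let $f_\eps\in C_c^\infty$ be standard mollifications of $f$.
Then $\E|M(f-f_\eps)|\leq2\rho_\eta\|f-f_\eps\|_1\to0$. Also
$\hat f_\eps\to\hat f$ in $L^2(\sigma_\eta)$ by dominated convergence, since
$|\hat f_\eps|\leq|\hat f|\in L^2(\sigma_\eta)$. So the identity passes to the
limit.

The window $b=\ind_{B_1}$ satisfies \eqref{eq:decay}, by the classical decay of
Bessel functions. For $\xi\in E_\eta$ we have $\xi\neq0$, and therefore
\[
    R^{-d/2}\omega(\ind_{B_R}\chi_\xi)
    =Z_R(\xi;b)+\rho_\eta R^{d/2}\,\hat b(-R\xi)
    =Z_R(\xi;b)+O(R^{-1/2}).
\]
This converges in distribution to $\mathcal{CN}(0,s_\eta(\xi)\lambda_d(B_1))$.
The variable $R^{-d}\omega(B_R)$ has mean $\rho_\eta\lambda_d(B_1)$. Its variance
$\int|\hat b(Ru)|^2\,d\sigma_\eta(u)$ tends to zero by \eqref{eq:decay} and
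dominated convergence, because $\sigma_\eta(\{0\})=0$. Slutsky's theorem gives
the first limit, and taking squared moduli gives the second.
\end{proof}

\end{document}
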